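\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.9in]{geometry}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\textbf{Proof:}}\rm}{\hfill$\Box$\bigskip}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}

\title{Point Location in Three-Dimensional Convex Subdivisions\\ in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a convex subdivision with $n$ facets in three dimensions, the point location problem asks for a data structure that finds the cell containing a query point. Goodrich and Tamassia [STOC 1991, SIAM J. Comput. 1998] achieved $O(\log^2 n)$ query time with $O(n\log n)$ space. Whether linear space is enough for polylogarithmic query time has remained open since then. We show that it is. For any constant $\epsilon>0$, we give a data structure of $O(n)$ space that answers each query in $O(\log^{2+\epsilon}n)$ worst-case time. The cells may overlap cyclically, and the coordinates may be arbitrary real numbers. Our main tool is a way to search all versions of a spanning tree that evolves in a planar graph while storing only a constant number of words per change.
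\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calS$ be a {\em convex subdivision} in $\mathbb{R}^3$, i.e., a decomposition of a convex polytope, or of the whole space, into convex polyhedral cells that meet face to face. Let $n$ be the number of its facets (two-dimensional faces). We wish to preprocess $\calS$ so that a cell containing a query point can be found quickly. In the plane, the problem has long been solved with $O(n)$ space and $O(\log n)$ query time~\cite{EGS,Kirk,ST}. Obtaining the same bounds in three dimensions is Problem~13 of The Open Problems Project~\cite{TOPP}; see also the survey~\cite{Snoeyink}.

Previous work follows two approaches. The first is a binary search over separating surfaces. With it, Chazelle~\cite{Cha85} obtained $O(n)$ space and $O(\log^2 n)$ query time when the above/below relation on the cells is acyclic. This covers Voronoi diagrams, but not general convex subdivisions. The second approach sweeps a plane through $\calS$ and records the history of a dynamic planar point location structure by persistence~\cite{DSST}. In this way Preparata and Tamassia~\cite{PT} handled all convex subdivisions with $O(n\log^2 n)$ space and $O(\log^2 n)$ query time, and Goodrich and Tamassia~\cite{GT} lowered the space to $O(n\log n)$. To our knowledge, no data structure of linear size with polylogarithmic query time has been found for this problem.

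Faster queries are known if one allows more space or restricts the input. Tan, Hirata, and Inagaki~\cite{THI} obtained $O(\log n)$ query time with space that depends on the number of edge crossings in a projection, which can be quadratic. For disjoint axis-parallel boxes, Chan, Nekrich, Rahul, and Tsakalidis~\cite{CNRT} obtained $O(n)$ space and $O(\log n)$ query time.

\subsection{Our result}

We give a data structure of $O(n)$ space and $O(\log^{2+\epsilon}n)$ query time for every convex subdivision. The space is optimal, and the query time is within a factor $\log^\epsilon n$ of that in~\cite{GT}. This settles whether linear space admits polylogarithmic queries. It does not give the $O(\log n)$ query time that Problem~13 also asks for.

The space bound of~\cite{GT} arises because each of $O(n)$ updates changes $O(\log n)$ nodes of a persistent tree. Wang~\cite{Wang} removed a factor of the same origin from the shortest path algorithm of Hershberger and Suri~\cite{HS}. He cuts the computation into phases, keeps only a small snapshot at the end of a phase, and restores the discarded history from a linear number of marked objects. We also use phases and snapshots. The new difficulty is that a query may ask for any version, so the whole history must remain accessible.

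We cut the phases recursively. A snapshot of a phase records only the part of the tree that matters for the events of that phase, so each level of the recursion has $O(n)$ snapshot vertices. A vertex gets $O(1)$ bits, and only a $1/\log n$ fraction of marked vertices remember which object they stand for. What is then missing is the correspondence between the snapshots at the two ends of a phase. This is a permutation, and writing it down would restore the logarithmic factor. Our key observation is that it is cheap for one of two reasons. Where the changes of the phase form small connected sets, the two snapshots agree on a coarse scale, and planar separators give short pointers. Where they form large connected sets, the correspondence can be recovered by moving through the subdivision itself, which is stored anyway.

Several other ingredients are borrowed. We search with monotone chains, as in~\cite{LP,PT,GT}. Contracting the unchanging part of a tree in a recursion on time comes from offline dynamic algorithms~\cite{Epp}. Spending a few bits per object on each level goes back to Chazelle~\cite{Cha88}, and obtaining short pointers from separators is standard for compact graph representations~\cite{BBK}.

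\paragraph{Outline.}
Section~\ref{sec:pre} fixes the model and states an abstract search problem on evolving trees. Section~\ref{sec:sweep} reduces point location to that problem, and Section~\ref{sec:ds} solves it. Section~\ref{sec:con} lists the questions that remain.

\section{Preliminaries}
\label{sec:pre}

We use the real RAM together with integer words of $\Theta(\log n)$ bits and the usual word operations. Space is counted in words and real numbers. Coordinates are used only in sign tests of constant-degree polynomials. Logarithms are binary. We rely on the following results.

\begin{enumerate}
\item[(F1)] A bit vector of length $k$ can be stored in $O(k)$ bits with constant-time rank and select~\cite{Jac,Clark}. An ordered tree whose $k$ vertices are named by their preorder numbers can be stored in $O(k)$ bits so that the parent, first child, and next sibling are found in constant time~\cite{MR}. Each structure needs $O(1)$ further words, and all of them share a table of sublinear size.
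\item[(F2)] From a planar graph with $k$ vertices and bounded degree, one can remove $O(k/\sqrt r)$ edges so that each component has at most $r$ vertices~\cite{Fred}.
\item[(F3)] A rooted tree can be stored in linear space so that the ancestor of a given vertex at a given depth is found in constant time~\cite{BF}.
\end{enumerate}

By (F1), we can attach extra words to selected vertices of a tree, or arrays of varying lengths to its vertices, with constant access time and an overhead of $O(1)$ bits per vertex and array entry.

\paragraph{Planar histories.}
Let $\Gamma$ be a graph of maximum degree $\Delta=O(1)$ with $N$ vertices, called {\em elements}. Each element has an {\em index} in $\{1,\ldots,N\}$ and is {\em alive} during a nonempty interval of the {\em times} $0,1,\ldots,m$. Let $G_t$ be the subgraph induced by the elements alive at time $t$, and let $T_t$ be a rooted spanning tree of $G_t$. {\em Event} $t$ is the passage from time $t-1$ to time $t$. Denote by $X_t$ the set of elements that die in it and by $Y_t$ the set of those born in it. An element alive at both times {\em survives} the event. We call this a {\em planar history} if the following conditions hold for all $t$.

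\begin{enumerate}
\item[(H1)] $G_t$ is planar.
\item[(H2)] $X_t$ and $Y_t$ are nonempty and induce connected subgraphs. A survivor has a neighbor in $X_t$ if and only if it has one in $Y_t$.
\item[(H3)] For survivors $u$ and $v$, $v$ is the parent of $u$ in $T_{t-1}$ if and only if it is so in $T_t$.
\end{enumerate}

An {\em ancestor search} is given a time $t$, an element $u$ alive at $t$, and a predicate $\phi$. Along the path from $u$ to the root of $T_t$, $\phi$ is false on a possibly empty prefix and true on the nonempty remainder. The search returns the first element on which $\phi$ is true. To evaluate $\phi$ on an element, we must know its index.

\begin{theorem}\label{thm:anc}
For any constant $\epsilon>0$, a planar history with $N$ elements can be stored in $O(N)$ space so that an ancestor search takes $O(\log^{1+\epsilon}N)$ time plus $O(\log N)$ evaluations of $\phi$.
\end{theorem}

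The proof is given in Section~\ref{sec:ds}.

\section{Reducing point location to ancestor search}
\label{sec:sweep}

If $\calS$ covers the whole space, we clip it to a cube whose side length is treated symbolically as arbitrarily large. We then take the barycentric subdivision. A cell with $f$ facets yields $O(f)$ tetrahedra, so we obtain a triangulation of a convex polytope with $O(n)$ tetrahedra. After a generic linear change of coordinates, its vertices have distinct $z$-coordinates and none of its triangles is parallel to the $x$-axis. We perturb the query point $q$ symbolically so that it is in general position inside the polytope. A tetrahedron containing the perturbed point also contains $q$.

The open intervals between consecutive $z$-coordinates of vertices are our times. A plane of constant $z$ cuts the triangulation in a {\em section}, which is a convex polygon subdivided into triangles and quadrilaterals. Its combinatorial structure depends only on the time. Within a section, ``up'' means the positive $y$-direction and ``right'' the positive $x$-direction. No edge is horizontal. An edge is an {\em out-edge} of its lower endpoint and an {\em in-edge} of its upper endpoint. The lowest vertex is the {\em source} and the highest is the {\em sink}. Every other vertex has both in-edges and out-edges. The boundary of a face consists of a {\em left side} and a {\em right side}, which join its bottom vertex to its top vertex.

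\paragraph{Three trees.}
For an edge $e$, let $C(e)$ be the $y$-monotone chain through $e$ that continues down to the source along rightmost in-edges and up to the sink along leftmost out-edges. We define three rooted trees whose vertices are the edges of the section.

\begin{itemize}
\item In $T^\downarrow$, the parent of $e$ is the next out-edge to the right at the lower endpoint of $e$. If there is none, it is the rightmost in-edge of that endpoint.
\item In $T^\uparrow$, the parent of $e$ is the next in-edge to the left at the upper endpoint of $e$. If there is none, it is the leftmost out-edge of that endpoint.
\item In $L$, the parent of $e$ is called its {\em successor}. Let $w$ be the upper endpoint of $e$. If $e$ is the rightmost in-edge of $w$, its successor is the leftmost out-edge of $w$. Otherwise $e$ is the top edge on the left side of a face, and its successor is the bottom edge on the right side of that face.
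\end{itemize}

Each rule fails to give a parent for exactly one edge, the root. The first two rules define trees, because each step either turns around a vertex in a fixed direction or moves on to a lower (resp., higher) vertex. The next lemma deals with $L$.

\begin{lemma}\label{lem:list}
$L$ is a path through all edges, starting at the leftmost out-edge of the source. The chains of its first and last edges are the left and right boundaries of the section. If $e'$ is the successor of $e$, then either $C(e')=C(e)$, or $C(e')$ arises from $C(e)$ by moving it across the face to the left of $e'$.
\end{lemma}
\begin{proof}
If $e$ is the rightmost in-edge of its upper endpoint, then $C(e')=C(e)$ by definition. Otherwise, let $f$ be the face to the right of $e$. The left side of $f$ enters each of its inner vertices by the rightmost in-edge, so $C(e)$ contains this side. The right side of $f$ leaves each of its inner vertices by the leftmost out-edge, so $C(e')$ contains that side. Below and above $f$, the two chains follow the same rules and coincide.

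Now follow successors from the leftmost out-edge of the source, whose chain is the left boundary. Each step moves up along the current chain or moves the chain to the right. Hence no edge repeats, and we end at the rightmost in-edge of the sink, whose chain is the right boundary. The chain crosses one face at a time, so every edge lies on it at some point. By induction, all edges of the current chain up to the current edge have been visited. Only such edges ever leave the chain, and at the end they make up the whole chain. Thus every edge is visited.
\end{proof}

\paragraph{The history of the sweep.}
Two edges of a section are {\em linked} if (a) they are consecutive around a vertex, (b) they are the rightmost in-edge and the leftmost out-edge of a vertex, or (c) they are the top edge on the left side and the bottom edge on the right side of a face. All three trees use only links.

Each edge of a section comes from a triangle of the triangulation. We cut every triangle at the $z$-coordinates of the vertices of the at most two tetrahedra containing it. The resulting slices, at most four per triangle, are our elements. At each time, the living elements correspond to the edges of the section. Two elements are adjacent in $\Gamma$ if they are linked at some time. Note that $N=O(n)$.

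\begin{lemma}\label{lem:history}
With any one of $T^\downarrow$, $T^\uparrow$, and $L$, this is a planar history.
\end{lemma}
\begin{proof}
While an element is alive, its two endpoints stay on the same two edges of the triangulation, and its incident faces keep their combinatorial structure. Moreover, the section of a triangle has a fixed direction. Hence the element is linked to a fixed set of at most eight triangles, each in a fixed role. It follows that $\Gamma$ has bounded degree, that $G_t$ is exactly the graph of links at time $t$, and that (H3) holds.

The links of type (a) form the medial graph of the section. This plane graph has a face for every vertex and every face of the section, and the other links add at most one chord to each of these faces. This proves (H1).

For (H2), let $p$ be the vertex passed in event $t$. Call a tetrahedron, and a face that it contributes to a section, {\em special} if the tetrahedron contains $p$. Then $X_t$ and $Y_t$ consist of the edges of the special faces before and after the event, respectively. A survivor is linked to the same triangles at both times. Such a triangle contributes to $X_t$ if and only if it bounds a special tetrahedron, and the same holds for $Y_t$. This gives the condition on survivors.

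Since $p$ does not have the smallest $z$-coordinate, $X_t$ is nonempty. Take two special faces of a section at time $t-1$, and join interior points of them by a segment. Shrink the segment toward $p$ until it meets only special tetrahedra, and perturb it within its new section so that it avoids all vertices. It now leads from one of the two faces to the other by crossing edges between special faces. The edges of each face are connected by links of type (a), so $X_t$ is connected. The argument for $Y_t$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:reduce}
After a binary search on $z$-coordinates, $q$ can be located by one ancestor search in $L$. Each evaluation of its predicate takes constant time plus at most one ancestor search in $T^\downarrow$ or $T^\uparrow$ with a constant-time predicate.
\end{lemma}
\begin{proof}
The binary search gives the time of the section through $q$. For each time we store the first edge of $L$. From this edge we search with the predicate ``$q$ is to the left of $C(e)$''. By Lemma~\ref{lem:list}, the predicate is monotone, false on the first edge, and true on the last. If the search returns $e'$, then $q$ lies in the face to the left of $e'$, which identifies a tetrahedron containing $q$.

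To evaluate the predicate, we need the edge of $C(e)$ that meets the horizontal line through $q$. Suppose that $e$ is above this line. Along the path from $e$ in $T^\downarrow$, the lower endpoints run through the vertices of $C(e)$ below $e$, and each new one is reached by an edge of $C(e)$. Hence a search with the predicate ``the lower endpoint is below $q$'' returns the desired edge. If $e$ is below the line, we use $T^\uparrow$ in the same way. The endpoints of an edge are computed from its triangle in constant time.
\end{proof}

\section{Our data structure}
\label{sec:ds}

In this section we prove Theorem~\ref{thm:anc}. Fix a small constant $\delta>0$, assume that $N$ is sufficiently large, and set
\[
\rho=\lceil\log^\delta N\rceil,\quad c=\lceil1/\delta\rceil,\quad R=\rho^c,\quad d=\lceil\delta\log\log N\rceil,\quad B=8^d,\quad W=\lceil4\log^2N\rceil .
\]
Thus $\log N\le R=\log^{O(1)}N$. An operation is {\em fast} if it takes $O(\log^{O(\delta)}N)$ time, where the constant in the exponent does not depend on $\delta$. We store the adjacency lists of $\Gamma$ and the birth event of each element.

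\subsection{Overview}

Section~\ref{sub:snap} defines the phases and their snapshots. A vertex of a snapshot is known only by its preorder number. The basic operation is to {\em cross} a phase, i.e., to turn the number of a vertex at one end of the phase into its number at the other end. We store data for this on every $d$-th level only, at $O(\log\log N)$ bits per vertex. Showing that so few bits suffice is the main step, and it is done in Section~\ref{sub:cross}.

The index of a vertex can then be restored by $O(\log N)$ crossings. Doing this for every comparison would make a search too slow by a logarithmic factor. Section~\ref{sub:query} therefore arranges the search so that nearly all comparisons involve marked elements, whose indices are stored.

\subsection{Phases and snapshots}
\label{sub:snap}

Append empty events so that the last event is empty and $m\ge2$ is a power of two. Then $m=O(N)$, and we may assume that the query time is less than $m$. The interval $[0,m]$ is the {\em root phase}. A phase $[a,b]$ with $b-a>1$ is cut at its midpoint into a left and a right {\em child}, which share the midpoint. The {\em level} of $[a,b]$ is $\log(b-a)$, and its events are $a+1,\ldots,b$.

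An element is {\em stable} in a phase $I$ if it is alive throughout $I$. It is {\em transient} if it is born or dies in an event of $I$. A stable element with a transient neighbor in $\Gamma$ is a {\em port}. Let $k_I$ be the number of transient elements. On each level, the numbers $k_I$ sum to at most $2N$. By (H3), the tree edges between stable elements do not change during $I$.

We will choose a set $K_I$ of stable elements. For $t\in I$, the set $K_I(t)$ of {\em keys} consists of $K_I$ and the transient elements alive at $t$. The components of $T_t-K_I(t)$ are the {\em clusters} of $I$. The {\em key tree} $C_I(t)$ joins each key to its nearest proper ancestor that is a key.

\begin{lemma}\label{lem:keys}
The sets $K_I$ can be chosen so that the following hold for every phase $J$ and all $t\in J$.
\begin{enumerate}
\item[(a)] $K_J(t)$ contains all ports and the root of $T_t$, and is closed under lowest common ancestors. In the root phase, every living element is a key.
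\item[(b)] The clusters of $J$ and their incident tree edges do not depend on $t$.
\item[(c)] If $J$ is a child of $I$, then $K_J(t)\subseteq K_I(t)$, and each cluster of $J$ has at most seven keys of $I$.
\item[(d)] The numbers $s_J=|K_J|+k_J+1$ sum to $O(N)$ on each level.
\end{enumerate}
\end{lemma}
\begin{proof}
For the root phase, take all stable elements. Let $J=[a,b]$ be a child of a phase $I$ that has been treated. In $C_I(a)$, repeatedly put into a set $Z$ a lowest vertex whose subtree has at least eight vertices, and delete that subtree. Then $|Z|\le s_I/8$, and the components of $C_I(a)-Z$ have at most seven vertices. Add to $Z$ the root of $T_a$, the ports of $J$, and the transient elements of $J$ alive at $a$. All of these belong to $K_I(a)$. Close the set under lowest common ancestors in $T_a$, which keeps it within $K_I(a)$ and at most doubles its size. Let $K_J$ consist of the members that are stable in $J$.

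A living element that is not a key of $J$ is stable and is not a port, so all its neighbors in the trees $T_t$, $t\in J$, are stable. This gives (b). Suppose that such an element were the lowest common ancestor of two keys at time $t$. Then two downward paths from it, through different children, would leave its cluster at stable keys. By (b) the same paths exist at time $a$, a contradiction. If the root of $T_t$ is stable and is not the root of $T_a$, then its parent at time $a$ is transient, so it is a port. This proves (a).

The inclusion in (c) is immediate from the construction. The keys of $I$ in a cluster of $J$ do not depend on $t$. They are closed under lowest common ancestors, so they form a connected subgraph of $C_I(a)-Z$, and there are at most seven of them.

Finally, $s_J\le s_I/4+O(k_J+1)$. Hence the sum on a level is at most $O(N)$ plus half the sum on the level above, which proves (d).
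\end{proof}

By (a), at most one key has its parent in any given cluster. Hence the edges of $C_I(t)$ correspond to internally disjoint paths of $T_t$, and $C_I(t)$ has degree at most $\Delta$. We order the children in $T_t$ by their indices, and every key tree inherits the resulting preorder.

The {\em snapshots} of $I$ are its key trees at its two ends and, if $I$ has children, at its midpoint. We store their shapes by (F1). For each child with an end at the time of the snapshot, two bits per vertex say whether the vertex is a key of that child and whether it is transient in that child. A {\em handle} of a key consists of a snapshot and the key's preorder number in it. Rank and select convert between the handles in a phase and in its child at the same time. By Lemma~\ref{lem:keys}(d), all this takes $O(N\log N)$ bits, which is $O(N)$ space.

In the root phase and on level $0$ we also store the indices of all keys, and on level $0$ we add the structure (F3). Each element stores its handle at the end of the level-$0$ phase in which it is born. If it is alive at time $0$, it stores its handle at the start of the root phase instead.

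\paragraph{Marks.}
We {\em mark} some elements. Every snapshot flags its marked keys and stores their indices.

\begin{observation}\label{obs:mark}
The marks can be chosen so that they occur $O(N)$ times in all snapshots together, and any $W$ consecutive vertices on an upward path of any key tree $C_I(t)$ include a marked one.
\end{observation}
\begin{proof}
Mark each element independently with probability $1/\log N$. The first condition holds with probability at least $1/2$ by Markov's inequality. There are $O(N^2\log N)$ choices of $I$, $t$, and the first vertex of the path. Each of them fails with probability at most $e^{-W/\log N}\le N^{-4}$.
\end{proof}

\paragraph{Moving between snapshots.}
To {\em cross} a phase $I$ is to convert the handle of an element of $K_I$ at either end of $I$ into its handle at the other end. Now let $J$ be a child of $I$, and let $u$ be a key of $I$ that is stable in $J$. To {\em carry} $u$ across $J$ is to convert its handle in $I$ at either end of $J$ into its handle in $I$ at the other end of $J$.

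\begin{observation}\label{obs:carry}
Carrying a key across $J$ takes one crossing of $J$ and constant additional time.
\end{observation}
\begin{proof}
This is clear if $u\in K_J$. Otherwise $u$ lies in a cluster of $J$. Walk up at most seven steps in the snapshot of $I$ to the first key $v$ of $J$, which is stable in $J$. The clusters hanging below $v$ contain $O(1)$ keys of $I$, and a traversal from $v$ that stops at keys of $J$ lists them in preorder. By Lemma~\ref{lem:keys}(b), this list is the same at both ends of $J$. We note the position of $u$ in the list, cross $J$ with $v$, and look up the same position on the other side.
\end{proof}

A level is {\em major} if it is a multiple of $d$ or is the level of the root phase. A phase on a major level is also called major. There are $O(\log N/\log\log N)$ major levels. The next lemma is the heart of our solution, and Section~\ref{sub:cross} contains its proof.

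\begin{lemma}\label{lem:cross}
With $O(N)$ additional space, every major phase can be crossed in $O(\rho)$ time.
\end{lemma}

To cross any other phase, we carry the element across both of its children. By Observation~\ref{obs:carry}, this recursion reaches a major level after at most $2^d$ calls. Therefore all crossings and carries are fast.

\begin{lemma}\label{lem:index}
The index of a key can be restored from its handle at the start or midpoint of a phase by $O(\log N)$ fast operations.
\end{lemma}
\begin{proof}
If the handle is at the start of a phase, pass to the parent. If it is at the midpoint and the element is stable in the left child, carry it back to the start. Repeat these steps. If we reach the root phase, the index is stored there.

Otherwise we stop because the element is born in a left child. We pass to that child, and from now on hold a handle at the end of a phase in which the element is born. If the element is transient in the right child, we pass to the right child. If not, we carry it back across the right child and pass to the left child. We eventually reach level $0$, where the index is stored.
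\end{proof}

\subsection{Proof of Lemma~\ref{lem:cross}}
\label{sub:cross}

Consider a major phase $I=[a,b]$. For $\tau\in\{a,b\}$, let $D_\tau$ be the set of transient elements alive at $\tau$. Let $A_\tau$ be the graph consisting of $C_I(\tau)$ and all edges of $G_\tau$ incident to $D_\tau$. Its vertices are the keys. A subdivision of $A_\tau$ is a subgraph of $G_\tau$, so $A_\tau$ is planar and has bounded degree.

\begin{observation}\label{obs:hub}
Contracting the components of $G_a[D_a]$ in $A_a$, and those of $G_b[D_b]$ in $A_b$, gives the same connected graph $Q$.
\end{observation}
\begin{proof}
An edge of a key tree between two stable keys is a tree edge or passes through a cluster, so it is present at both times. Every other edge of $A_\tau$ is an edge of $G_\tau$ incident to $D_\tau$. Now follow the subgraph induced by the living transient elements through $I$. By (H2), an event replaces a connected subset of one component by a connected set with the same surviving neighbors. Thus the components before and after the event correspond to each other and have the same stable neighbors. Finally, $Q$ is connected because $A_a$ has the spanning tree $C_I(a)$.
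\end{proof}

The contracted nodes of $Q$ are called {\em hubs}. Each hub has two {\em sides}, namely its components at times $a$ and $b$. A hub is {\em small} if both sides have fewer than $R$ elements, and {\em large} otherwise. There are at most $k_I/R$ large hubs. We need two tools. The first works inside a snapshot.

\begin{lemma}\label{lem:short}
Suppose we are given a family of connected subgraphs of $A_\tau$, each with at most $\Lambda=\log^{O(1)}N$ vertices, such that every vertex lies in $O(1)$ of them. There is a structure of $O(s_I)$ bits and $O(1)$ words with the following property. For any $u$ and $v$ in a common subgraph, there is a {\em short pointer} of $O(\log\log N)$ bits from which, given the preorder number of $u$, that of $v$ is found in constant time.
\end{lemma}
\begin{proof}
Apply (F2) with $r=(\Lambda\lceil\log N\rceil)^2$, and call the resulting components {\em pieces}. The subgraphs that contain a removed edge have total size $O(\Lambda s_I/\sqrt r)=O(s_I/\log N)$. For each of them we store a list of its vertices, and each of its vertices points to the list. A short pointer inside such a subgraph selects one of the $O(1)$ lists of $u$ and a position in it.

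Every other subgraph lies in a single piece. An Euler tour of $C_I(\tau)$ uses each removed edge at most twice. Hence the preorder numbers split into $O(1+s_I/\sqrt r)$ intervals, each contained in one piece. A bit vector flags the start of each interval, each interval stores its piece, and each piece stores the starts of its intervals in an array. From $u$ we thus find its piece. The short pointer gives the position of the interval of $v$ in the array of that piece, and the offset of $v$ in the interval. Both numbers are at most $r$.
\end{proof}

The second tool works with indices. It is shared by all major levels, which is why it can afford full words.

\begin{lemma}\label{lem:block}
There is a structure of $O(N)$ space that partitions each side of each hub of each major phase into {\em blocks}, with the following properties.
\begin{enumerate}
\item[(a)] A side with $s$ elements has $O(1+s/R)$ blocks. Each block lies in a connected subgraph of the side with $O(R)$ vertices, and each element is in $O(1)$ of these subgraphs.
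\item[(b)] Each block has a one-word {\em name}, and its elements have distinct {\em codes} from a range of size $O(R)$. Given the level and which end of the phase is meant, we can convert between the index of an element and its pair (name, code), in either direction, in $O(\rho)$ time.
\item[(c)] We can attach $O(1)$ words to any block, at a cost of $O(1)$ words, and find them from its name in constant time.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the sides at the starts of phases; those at the ends are symmetric. Let $F_\ell$ be the disjoint union of the graphs $G_a[D_a]$ over all phases of level $\ell$. An element belongs to $F_\ell$ if and only if some phase of level $\ell$ contains its death event and not its birth event. An edge of $\Gamma$ belongs to $F_\ell$ if and only if both endpoints do and their death events lie in the same phase. Each of these conditions holds for an interval of values of $\ell$. Therefore, as $\ell$ runs through the levels, $F_\ell$ undergoes only $O(N)$ insertions and deletions in total.

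Maintain a spanning forest under these updates, which requires $O(1)$ links and cuts per update. Represent each tree by the list of its Euler tour~\cite{HK}, with one item for each element and two for each tree edge. Consecutive items touch a common element. A link or cut amounts to $O(1)$ {\em list operations}, namely splits, concatenations, and creations or deletions of one-item lists.

Call these the lists of tier $0$. For $j=0,\ldots,c-1$, we keep each list of tier $j$ cut into {\em runs} of lengths in $[\rho,2\rho)$, except that a list shorter than $\rho$ is a single run. The first items of its runs form a list of tier $j+1$. After a list operation on tier $j$, we restore this condition by recutting $O(1)$ runs next to the change. This causes $O(1)$ list operations on tier $j+1$. On each of its tiers, an item has a predecessor field, a successor field, and a flag saying whether it starts a run. Since $c$ is constant, these fields change $O(N)$ times in total.

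We record the fields at the major levels by the fat node method~\cite{DSST}. Each field has a one-word mask of the major levels at which it takes a new value, and an array of these values. Counting the bits in a prefix of the mask gives the value at any major level in constant time.

From an item, walk back to the start of its run on tier $0$, then to the start of that item's run on tier $1$, and so on. The item reached on tier $c$ is the name, and the $c$ step counts form the code. The walk takes $O(\rho)$ time and can be reversed using the code. A block consists of the elements whose own items lead to the same name. This proves (b). Another field with a mask, stored at the name, gives (c).

The items leading to one name are consecutive and number at most $(2\rho)^c=O(R)$, so the elements they touch form a connected subgraph of size $O(R)$. Each element is touched by at most $2\Delta+1$ items. If a tour has several names, then it has several runs on every tier below $c$, so at least $\rho^c=R$ items lead to each name. This proves (a).
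\end{proof}

We return to the phase $I$. We may assume $K_I\neq\emptyset$. A port adjacent to a large hub is called a {\em gate}. Our plan is to reduce the crossing of an arbitrary key to that of a nearby gate, or of one of a few keys whose numbers are stored.

\paragraph{Forming groups.}
Delete the large hubs from $Q$. The remaining graph has degree $O(R)$. If there was a large hub, every remaining component contains a gate, and we take a spanning forest in which each tree is rooted at a gate and contains no other gate. Otherwise we declare one key to be an {\em anchor} and take a spanning tree rooted there.

While some non-root node has at least $R$ nodes in its subtree, detach the subtree of a lowest such node and declare one key in it to be an anchor. Such a key exists because hubs are not adjacent to each other. The resulting trees are the {\em groups}. Each group has $O(R^2)$ nodes and exactly one gate or anchor, its {\em leader}. There are $O(1+s_I/R)$ anchors.

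For each $\tau\in\{a,b\}$ we apply Lemma~\ref{lem:short} to the following subgraphs of $A_\tau$.
\begin{enumerate}
\item For each group, the subgraph obtained by replacing its hubs with their sides at time $\tau$. These subgraphs are disjoint and have $O(R^3)$ vertices each, and they are connected by Observation~\ref{obs:hub}.
\item For each block of a large hub at time $\tau$, its subgraph from Lemma~\ref{lem:block}(a), together with the ports adjacent to the block.
\end{enumerate}

\paragraph{Reducing to leaders.}
Label the keys of each group by $1,2,\ldots$, using the same labels at both ends of $I$. In both snapshots, every key of $K_I$ stores its label and a short pointer to its leader. Every leader stores an array, indexed by labels, of short pointers to the keys of its group. To cross with a key, we read its label, go to its leader, cross with the leader, and follow the array entry for that label. An anchor simply stores its preorder numbers at both ends. It remains to cross with a gate.

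\paragraph{Crossing with a gate.}
The large hubs have $O(k_I/R)$ blocks. In each of them choose one element as its {\em representative}, and store the name of the block with this element in the snapshot. To the block we attach the preorder number of the representative and the address of an array with $O(R)$ entries. For each element $w$ of the block and each port adjacent to $w$, the array holds a short pointer from the representative to the port. This entry is indexed by the code of $w$ and the position of the port in the adjacency list of $w$.

For each gate $v$, fix an adjacent large hub, and fix neighbors $w_a$ and $w_b$ of $v$ on its two sides. In the snapshot at time $a$, the gate stores a short pointer to the representative of the block of $w_a$, the code of $w_a$, and the two positions in adjacency lists that lead from $w_a$ to $v$ and from $v$ to $w_b$. Symmetric data are stored at time $b$.

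To cross from $a$ to $b$, follow the short pointer and read the name of the block. Lemma~\ref{lem:block}(b) gives the index of $w_a$. Two steps in $\Gamma$ give the indices of $v$ and $w_b$. Lemma~\ref{lem:block}(b) then gives the name of the block of $w_b$ and the code of $w_b$. The data attached to this block yield the preorder number of $v$ at time $b$. The time is $O(\rho)$, and the other direction is the same.

\paragraph{Space.}
For the phase $I$ we have stored $O(s_I)$ fields of $O(\log\log N)$ bits and $O(1+s_I/R)$ words. Since $R\ge\log N$, this is $O(s_I\log\log N)$ bits plus $O(1)$ words. There are $O(N)$ phases and $O(\log N/\log\log N)$ major levels. By Lemma~\ref{lem:keys}(d), the total is $O(N\log N)$ bits. This completes the proof of Lemma~\ref{lem:cross}.

\subsection{The query algorithm}
\label{sub:query}

The {\em segment} of a key $v$ of a phase $I$ is the tree path from $v$ up to, but not including, the next key. By Lemma~\ref{lem:keys}(b), it is the same at all times of $I$ at which $v$ is alive. It is a single element if $v$ is transient, if $v$ is the root of the tree, or if $I$ is the root phase.

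Let $J$ be a child of $I$, and consider a segment of $J$ whose key has a handle at the start of $J$. By Lemma~\ref{lem:keys}(c), it is a concatenation of at most eight segments of $I$. We find their keys by walking up in the snapshot of $I$. If $J$ is the right child, we carry these keys back to the start of $I$, except for those born in the left child. The exceptions are called {\em late}. The segment of a late key is a single element in $I$ and in all ancestors of $I$, so we just keep its handle.

Consider a query $(t,u,\phi)$. We may assume that $\phi(u)$ is false. The algorithm has two steps.

\paragraph{The first step.}
We find a segment that immediately precedes or contains the answer. If $u$ is alive at time $0$, we start from its stored handle in the root phase. Otherwise we start from its handle in the level-$0$ phase of its birth, and go up to the lowest phase that also contains $[t,t+1]$. Whenever we arrive from a left child and must go further up, we carry $u$ across the right child, in which it is stable.

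In both cases we now have the following situation, with $v=u$. We are in a phase $I$ whose child $J$ contains $[t,t+1]$. We hold a handle, at the start of $J$, of an element $v$ that lies on the query path and is alive from the start of $J$ until $t$. Walk up in the snapshot to the first key $v'$ of $J$. If $v'\ne v$, the at most seven keys passed lie in one cluster of $J$. Their segments therefore form the path from $v$ to $v'$ at time $t$ as well, and $v'$ is stable in $J$. We record these segments and pass to $J$ with $v'$. If $[t,t+1]$ lies in the right child of $J$, we carry $v'$ across the left child. We repeat this until we reach the phase $[t,t+1]$.

The query path is now split into $O(\log N)$ recorded segments, followed by the segments along an upward path in a snapshot of level $0$. We do a binary search on the first elements of all these segments. For the recorded ones, this takes $O(\log\log N)$ applications of Lemma~\ref{lem:index}. For the others, it takes $O(\log N)$ applications of (F3). The last segment is the root alone. Hence we obtain a segment $\sigma$ whose first element is false, such that the element following $\sigma$ is true. If $\sigma$ is a single element, we are done.

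\paragraph{The second step.}
Number the major levels $0,\ldots,g$ in increasing order, and call these numbers {\em depths}. Let $I_i$ be the major phase of depth $i$ that contains $[t,t+1]$. We search in an ordered tree $\calU$, which is explored only as needed. Its root is $\sigma$, placed at the depth of the highest major level not above the phase of $\sigma$. Its nodes at each larger depth $i$ are the segments of $I_i$ contained in $\sigma$, in path order. A node is a child of the node one depth earlier that contains it. The leaves, at depth $g$, are the elements of $\sigma$.

A node has at most $B$ children. By the discussion above, listing their handles is fast; we call this {\em expanding} the node. A node is {\em marked} if its first element is marked. Let $\mu(v)$ be the least depth of a marked node in the subtree of $v$, or $\infty$ if there is none.

For $0\le j\le c$, a {\em $j$-range} is a set of $\rho^j$ consecutive depths starting at a multiple of $\rho^j$. For a range $\beta$, a node $v$ is {\em $\beta$-active} if it lies at the first depth of $\beta$ and $\mu(v)\in\beta$.

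The subtree below a segment of a major phase does not depend on the query. Hence, with each key $v$ at the start of a major phase, we can store the following values for its segment:
\begin{itemize}
\item $\mu(v)$;
\item for each $j$, the number of $\beta$-active nodes in its subtree, where $\beta$ is the $j$-range containing $\mu(v)$;
\item the number of leaves in its subtree.
\end{itemize}
All counts are capped at $(W+1)B$. This takes $O(\log\log N)$ bits per key, and so $O(N)$ space in total. The subtree of a late key is a path of copies of itself, so its values follow from its mark.

We maintain two {\em fences}, a false element $f^-$ and a true element $f^+$. Initially $f^-$ is the first element of $\sigma$ and $f^+$ is the element following $\sigma$. The {\em fence paths} lead from the root of $\calU$ to the fences. The initial $f^+$ is represented by a dummy path to the right of $\calU$. A node is {\em enclosed} if it lies strictly between the two fence paths. A range $\beta$ is {\em clean} if no enclosed node is $\beta$-active. The fences only move toward each other, so a clean range stays clean.

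Since $\rho^c>g$, a single $c$-range contains all depths. It is clean, because no node of depth $0$ is enclosed. We clean all other ranges that start at a depth at most $g$, in increasing order of their first depths, taking larger ranges first in case of ties. The fence paths are kept as linked lists and are extended only as far as the current first depth requires. These extensions cost $O(g)$ expansions in total.

\begin{lemma}\label{lem:clean}
When its turn comes, a $j$-range $\beta$ can be cleaned with $O(\log\log N)$ evaluations of $\phi$ and $O(\min\{\rho^{j+1},g\}\log\log N)$ expansions.
\end{lemma}
\begin{proof}
Let $\beta'$ be the $(j+1)$-range containing $\beta$, and let $i$ and $i'$ be the first depths of $\beta$ and $\beta'$. The range $\beta'$ and all $0$-ranges before depth $i$ are already clean. This has three consequences.

First, no enclosed node of depth less than $i$ is marked. The enclosed nodes of depth $i-1$ correspond to consecutive vertices on an upward path of $C_{I_{i-1}}(t)$. By Observation~\ref{obs:mark}, there are fewer than $W$ of them. Every enclosed node of depth $i$ is a child of one of them or of a node on a fence path, so there are at most $(W+1)B$ such nodes.

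Second, every enclosed node $v$ of depth at most $i$ has $\mu(v)\ge i$. Hence the number of $\beta$-active nodes in its subtree is its stored count for $j$ if $\mu(v)\in\beta$, and is zero otherwise. By the first consequence, the cap does not affect this count.

Third, an enclosed $\beta$-active node cannot lie in the subtree of an enclosed node of depth $i'$, since that node would be $\beta'$-active. It therefore lies in the subtree of an enclosed child of a fence path node whose depth is in $[i',i)$.

We proceed in rounds. In each round we expand the nodes of the fence paths at the depths in $[i',i)$. This lists, in order, disjoint enclosed subtrees that contain all enclosed $\beta$-active nodes, together with their counts. If all counts are zero, $\beta$ is clean. Otherwise we use the counts to descend to the median enclosed $\beta$-active node $v$. From $v$ we follow children with the same value of $\mu$ until we reach a marked node, whose depth is in $\beta$. The index of its first element $w$ is stored in the snapshot. We evaluate $\phi(w)$ and replace the corresponding fence by $w$. The new fence path branches off an old one, follows our descent, and then continues through first children.

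Now $v$ is no longer enclosed, and neither are the nodes of its depth on one side of it. Thus the number of enclosed $\beta$-active nodes is at least halved, and there are $O(\log(WB))=O(\log\log N)$ rounds. Each round expands $O(1)$ nodes at each depth of $\beta'$.
\end{proof}

When all ranges are clean, no enclosed leaf is marked, so fewer than $W$ leaves are enclosed. We finish with $O(\log W)$ similar rounds. Each of them expands the whole fence paths, selects the median enclosed leaf using the leaf counts, restores its index by Lemma~\ref{lem:index}, and moves a fence to it. When no leaf is enclosed, $f^+$ is the answer.

\paragraph{Analysis.}
For each of the $c=O(1)$ values of $j$, we clean at most $g/\rho^j+1$ ranges. By Lemma~\ref{lem:clean}, this takes $O(g\log\log N)=O(\log N)$ evaluations and $O(\rho g\log\log N)=O(\rho\log N)$ expansions in total. The first step and the final rounds take $O(\log N)$ evaluations and $O(\log N\log\log N)$ fast operations. The time apart from the evaluations is therefore $O(\log^{1+O(\delta)}N)$. Choosing $\delta$ small enough in terms of $\epsilon$ proves Theorem~\ref{thm:anc}.

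Every part of the structure other than the marks can be computed from its definition in polynomial time. The conditions of Observation~\ref{obs:mark} can be checked in polynomial time, and a random choice satisfies them with constant probability. Once the marks are fixed, the space and query bounds hold in the worst case.

We now apply Theorem~\ref{thm:anc} to the three histories of Lemma~\ref{lem:history}. By Lemma~\ref{lem:reduce}, a point location query makes one search in $L$ and $O(\log n)$ searches in the other two trees. This gives our main result.

\begin{theorem}
For any constant $\epsilon>0$, a convex subdivision in $\mathbb{R}^3$ with $n$ facets can be stored in $O(n)$ space so that a cell containing a query point can be found in $O(\log^{2+\epsilon}n)$ worst-case time. The data structure can be built in expected polynomial time.
\end{theorem}

\section{Concluding remarks}
\label{sec:con}

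We have shown that point location in three-dimensional convex subdivisions needs only linear space for polylogarithmic query time, with a structure that uses phases and snapshots, as does~\cite{Wang}, and keeps every version of the sweep searchable.

Several questions remain. One is whether the factor $\log^\epsilon n$ can be removed, and beyond that whether $O(\log n)$ query time is possible in linear space. Our structure packs small fields into words, so it does not give linear space on a pointer machine. We have also made no attempt to optimize the preprocessing time.

Theorem~\ref{thm:anc} involves no geometry and may be useful for other persistent structures on planar graphs. Its proof depends on the locality condition (H2), through Observation~\ref{obs:hub}. We do not know whether a similar bound holds for trees that change by arbitrary links and cuts.

\end{document}
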